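\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amssymb,amsthm,enumitem}
\setlist{nosep,leftmargin=*}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{definition*}{Definition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{\bf Remark}
\def\R{\mathbb R}\def\C{\mathbb C}\def\Z{\mathbb Z}
\def\cP{\mathcal P}\def\cF{\mathcal F}\def\gr{\mathfrak r}
\def\g{\gamma}\def\ve{\varepsilon}\def\vp{\varphi}\def\z{\zeta}
\let\le\leqslant \let\ge\geqslant
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sinc}{sinc}

\begin{document}

\title[Optimal stability in inverse resonance scattering]{Optimal stability in inverse resonance scattering for massless Dirac operators on the real line}
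\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study massless Dirac operators on the line whose potentials have support in a fixed interval and lie in a ball of the Sobolev space $H^s$. The resonances determine only the isoresonance set of the potential. We prove that the resonances in a disc of radius $r$ determine this set with an error of exact order $(\log r)^{-\min(s/2,1)}$. Thus the problem on the line is exponentially ill-posed even after its non-uniqueness is factored out. We also show that:

1) this error can be caused by shifting a fixed number of resonances, all outside the disc, by at most $1/r$,

2) for real-valued potentials the exact order of the distance from one potential to the isoresonance set of the other is $(\log r)^{-\min(2s/3,2)}$,

3) the same orders are exact for phaseless inverse scattering and for one-dimensional Fourier phase retrieval modulo zero flipping,

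4) the set of real-valued isoresonance potentials does not depend continuously on the resonances.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the stability of the inverse resonance problem for the Dirac, or Zakharov--Shabat, operator
$$
Hy=-i\sigma_3y'+i\sigma_3Qy,\qquad
\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
Q=\begin{pmatrix}0&q\\ \bar q&0\end{pmatrix},
$$
acting in $L^2(\R,\C^2)$. The potential $q$ belongs to the space $L^2_c$ of compactly supported functions in $L^2(\R)$. Let $f^\pm$ be the matrix solutions of $f'=(Q+ik\sigma_3)f$ that equal $e^{ikx\sigma_3}$ near $\pm\infty$. With the notation $g_*(k)=\overline{g(\bar k)}$, they are related by
\begin{equation}\label{ab}
f^+=f^-\begin{pmatrix}a&b_*\\ b&a_*\end{pmatrix},\qquad aa_*-bb_*=1 .
\end{equation}
The coefficients $a=a(k,q)$ and $b=b(k,q)$ are entire in $k$. The zeros of $a$ lie in $\C_-$ and are the \emph{resonances} of $q$. The reflection coefficient is $\gr=-b_*/a$.

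Korotyaev and Mokeev \cite{KM} studied the four parts of the inverse problem for this operator: uniqueness, reconstruction, characterization and continuity. They proved that $b$ determines $q$, whereas the resonances carry exactly the same information as $|b|$ on $\R$. The potentials with given resonances differ by translations, by constant phase factors, and by \emph{flipping} zeros of $b$, that is, by replacing them with their conjugates. Concerning the stability of resonances, they showed that certain shifts of a symmetric pair are admissible.

Only finitely many resonances can be measured, and only approximately. So we ask the following question. \emph{If the resonances of $q_1$ and $q_2$ agree, or nearly agree, in the disc $|k|\le r$, how close is $q_1$ to a potential that has exactly the resonances of $q_2$?} We determine the exact order of the answer in every Sobolev class:
\begin{enumerate}[label=(\roman*)]
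\item The distance is at most a negative power of $\log r$. No assumption on the zeros of $b$, or on the behavior of the potentials at the ends of their supports, is needed.
\item The power is optimal. It is different for complex-valued and real-valued potentials, and it stops improving at $H^2$ and at $H^3$, respectively.
\item Logarithmic instability already occurs near one fixed $C^\infty$ potential.
\end{enumerate}

The logarithm has the following origin. On the half-line, the potential is recovered from the Jost function, which is a product over the resonances. On the line, one must in addition factor $aa_*-1=bb_*$. The data give $|b|^2$ up to a negative power of $r$. But $|b|$ can fall below this level on an interval whose length and distance from the origin are both of order $\log r$. Then about $\log r$ zeros of $b$ cannot be located. Together they change the phase of $b$ near the origin by a linear function, which only translates the potential, and by a term of order $k^2/\log r$. For real-valued potentials the first essential term is $k^3/(\log r)^2$. The main work is to show that nothing worse can happen, however the zeros cluster, and that flipping cannot repair this error.

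We now discuss earlier work. For Schr\"odinger operators, the inverse resonance problem was solved by Korotyaev on the half-line \cite{K04a} and on the line \cite{K05}; see also Zworski \cite{Z01}. Dirac operators on the half-line were treated in \cite{KM20}. Admissible perturbations of resonances on the half-line were studied in \cite{K04b,M20}, and subsets of resonance sets in \cite{BG}. Stability with finitely many resonances was proved by Marletta, Shterenberg and Weikard \cite{MSW} for Schr\"odinger operators on the half-line. There the error is bounded by a negative power of $r$; see also Geynts and Shkalikov \cite{GS}. The closest result on the line is due to Bledsoe \cite{B12}. It concerns Schr\"odinger operators, and its data contain the zeros of the reflection coefficient as well as the resonances, so the factorization does not arise. Our results show that the resonances do not supply these zeros in a stable way, even up to conjugation.

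The linearization of our problem is the recovery of a compactly supported function from the modulus of its Fourier transform. Its zero-flipping ambiguity was described by Akutowicz \cite{A56} and Walther \cite{W63}; for the relation to scattering see \cite{KST}. Instability of phase retrieval in infinite dimensions was studied in \cite{CCD}, ill-conditioning for smooth objects in \cite{BEGM}, and the effect of zero flipping in \cite{JKP}. Quantitative continuity of spectral factorization, under control of the logarithms of the densities, was obtained in \cite{ESS}. We assume no such control, and we are not aware of an earlier determination of the optimal rate modulo zero flipping.

Our tools are classical: the description of $b$ in \cite{KM}, the Gelfand--Levitan--Marchenko equation, the two-constants theorem, Cartan's estimate and the Hermite--Biehler construction. Comparing Hadamard products with a common finite part is also the starting point of \cite{MSW,B12,GS}. We do not give an intrinsic description of all admissible shifts of resonances, and we do not treat Schr\"odinger operators.

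\section{Main results}

We denote the norm of $L^2(\R)$ by $\|\cdot\|$ and put
$$
\cF g(k)=\int_\R g(x)e^{2ikx}dx,\qquad \hat f=\cF^{-1}f,\qquad \|g\|_s=\|(1+k^2)^{s/2}\cF g\| .
$$
Functions in $L^2(I)$ are extended by zero outside the interval $I$. Zeros are counted with multiplicity. We fix $\g,s,M>0$. Unless stated otherwise, the positive constants $c,C$ depend only on these three numbers.

\begin{definition*}
$\cP$ is the set of all $q\in L^2(0,\g)$ with $\|q\|_s\le M$, and $\cP_{real}$ is the subset of real-valued functions. For $q\in L^2_c$, the set $\Iso(q)$ consists of all $p\in L^2_c$ that have the same resonances as $q$.
\end{definition*}

\begin{definition*}
Two potentials are $r$-close if some resonances of the first can be paired one-to-one with some resonances of the second, so that every resonance of either potential in $|k|\le r$ is paired, and paired resonances differ by at most $1/r$.
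\end{definition*}

The set $\Iso(q)$ contains the translates of $q$. Distances to it are taken in $L^2(\R)$. For $m=2,3$ we put $\alpha_m=\frac{m-1}{m}\min(s,m)$, that is,
$$
\alpha_2=\min(s/2,1),\qquad \alpha_3=\min(2s/3,2).
$$
We begin with the stability estimate.

\begin{theorem}\label{t1}
Let $r\ge2$ and let $q_1,q_2\in\cP$ be $r$-close. Then
$$
\dist(q_1,\Iso(q_2))\le C(\log r)^{-\alpha_2}.
$$
If $q_1,q_2\in\cP_{real}$, then $\alpha_2$ can be replaced by $\alpha_3$.
\end{theorem}

Both estimates are optimal.

\begin{theorem}\label{t2}
Let $m\in\{2,3\}$. For every sufficiently large $r$ there exist $q_1\in\cP$ and $q_2\in\cP_{real}$, with $q_1\in\cP_{real}$ if $m=3$, such that:
\begin{enumerate}[label=\roman*)]
\item the resonances of $q_1$ are obtained from those of $q_2$ by shifting $2\lfloor s\rfloor+4$ of them by at most $1/r$, and the old and new positions lie outside the disc $|k|\le r$;
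\item $\dist(q_1,\Iso(q_2))\ge c(\log r)^{-\alpha_m}$.
\end{enumerate}
\end{theorem}

\begin{remark}
1) To guarantee accuracy $\delta$ in $\cP$, it is therefore necessary and sufficient that $\log r$ be at least of order $\delta^{-1/\alpha_2}$. However large $s$ is, one needs $r\ge e^{c/\delta}$.

2) By i), the rate does not improve if the resonances in the disc are known exactly and all the others are known with an error $O(1/r)$ in $\ell^1$.
\end{remark}

The core of both theorems is a statement about Fourier transforms.

\begin{theorem}\label{t3}
Let $X\ge1$, let $\hat f_1,\hat f_2\in\cP$, and suppose that
\begin{equation}\label{close}
\big||f_1(k)|^2-|f_2(k)|^2\big|\le e^{-X},\qquad -X\le k\le X .
\end{equation}
Then there is $g\in\cF L^2(-\g,2\g)$ such that $|g|=|f_2|$ on $\R$ and $\|f_1-g\|\le CX^{-\alpha_2}$. If $\hat f_1,\hat f_2\in\cP_{real}$, then $\alpha_2$ can be replaced by $\alpha_3$. Both orders are optimal, even if \eqref{close} is assumed on all of $\R$ and $g$ is allowed to range over $\cF L^2_c$.
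\end{theorem}

\begin{corollary}\label{c1}
Let $r\ge2$, $q_1,q_2\in\cP$, and $\big||\gr(k,q_1)|-|\gr(k,q_2)|\big|\le1/r$ for real $|k|\le\log r$. Then the conclusions of Theorem \ref{t1} hold, and their orders are optimal.
\end{corollary}

In Theorem \ref{t2} both potentials depend on $r$. In the real case of Theorem \ref{t1}, the approximating element of $\Iso(q_2)$ may be complex-valued. The last theorem addresses these two points.

\begin{theorem}\label{t4}
\begin{enumerate}[label=\roman*)]
\item For every $\delta>0$ there exist $q_o\in\cP_{real}\cap C^\infty(\R)$ and $c>0$ with the following property. For every large $r$, some $q\in\cP_{real}$ has the same resonances as $q_o$ in $|k|\le r$, and
$$
\dist(q,\Iso(q_o))\ge c(\log r)^{-2-\delta}.
$$
\item There exist $q_o\in\cP_{real}$ and $c>0$ with the following property. For every large $r$, some $q\in\cP_{real}$ has the same resonances as $q_o$ in $|k|\le r$, and $\|q_o-p\|\ge c$ for every real-valued $p\in\Iso(q)$.
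\end{enumerate}
\end{theorem}

\section{Preliminary}

\subsection{Transition matrix}
We use the following results of \cite[Theorems 2.1, 2.2 and Lemma 6.1]{KM}. For every bounded interval $I$, the mapping $q\mapsto\hat b(\cdot,q)$ is a bijection of $L^2(I)$ onto itself that preserves the convex hull of the support. For real $u,t$,
$$
b(k,e^{iu}q(\cdot-t))=e^{-iu+2ikt}b(k,q),\qquad b(k,\bar q)=b_*(-k,q).
$$
In particular, $q$ is real-valued if and only if $\hat b$ is. If $q\in L^2(0,\g)$, then $a-1\in\cF L^2(0,\g)$ and $a$ has no zeros in $\overline{\C_+}$.

Consequently $\log a$ belongs to the Hardy space $H^2(\C_+)$, and its real part on $\R$ is $\frac12\log(1+|b|^2)$. By Hadamard's theorem, $a$ is determined by its zeros. Hence
\begin{equation}\label{iso}
p\in\Iso(q)\iff |b(\cdot,p)|=|b(\cdot,q)|\ \text{ on }\R .
\end{equation}
By Titchmarsh's convolution theorem applied to $bb_*$, the convex hulls of the supports of such $p$ and $q$ have the same length.

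For $q\in L^2(0,\g)$, with constants that also depend on an upper bound for $\|b\|$, we have
\begin{equation}\label{abounds}
|a(k)|\le Ce^{2\g|\Im k|}\quad(k\in\C),\qquad |\log a(k)|\le C(\Im k)^{-1/2}\quad(k\in\C_+).
\end{equation}
The first bound follows from $1\le|a|\le C$ on $\R$ and the Phragm\'en--Lindel\"of theorem, and the second from the $H^2$ bound. It follows that all resonances satisfy $\Im k\le-c$. By Jensen's formula, at most $Ct$ of them lie in $|k|\le t$ for $t\ge1$.

\subsection{Direct and inverse scattering}
The next two lemmas are of a standard type. We prove them because we need uniform constants.

\begin{lemma}\label{direct}
On bounded subsets of $L^2(0,\g)$,
$$
\|b(\cdot,q_1)-b(\cdot,q_2)\|\le C\|q_1-q_2\|,\qquad \|\hat b(\cdot,q)\|_s\le C\|q\|_s,
$$
with $C$ depending on the subset. If $\|q\|$ is sufficiently small, then also $\|q\|_s\le C\|\hat b(\cdot,q)\|_s$.
\end{lemma}

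\begin{proof}
Iteration of the Dirac equation gives $\hat b=-\sum_{n\ge0}T_n(q,\dots,q)$, where
$$
\cF T_n(q_0,\dots,q_{2n})=\int_{x_0<\dots<x_{2n}}\bar q_0(x_0)q_1(x_1)\cdots\bar q_{2n}(x_{2n})\,e^{2ik(x_0-x_1+\dots+x_{2n})}dx .
$$
If all $q_j$ are supported in one interval of length $\ell$, Minkowski's inequality and the Cauchy--Schwarz inequality in $x_1,\dots,x_{2n}$ give
$$
\|T_n(q_0,\dots,q_{2n})\|\le \frac{\ell^n}{\sqrt{(2n)!}}\prod_j\|q_j\| .
$$
This proves the first estimate.

Fix an integer $l>s$ and put $\Delta_hq=q(\cdot+h)-q$ for $0<h\le1$. Since $T_n$ commutes with translations, $\Delta_h^lT_n(q,\dots,q)$ is a sum of $(2n+1)^l$ terms. In each term the arguments of $T_n$ are translates of $\Delta_h^{l_j}q$ with $\sum l_j=l$, supported in $[-l,\g+l]$. H\"older's inequality on the Fourier side gives $\|\Delta_h^jq\|\le\|q\|^{1-j/l}\|\Delta_h^lq\|^{j/l}$. Summing over $n\ge1$, we obtain
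$$
\|\Delta_h^l(\hat b+\bar q)\|\le C\|q\|^2\|\Delta_h^lq\|,\qquad \|\hat b+\bar q\|\le C\|q\|^3 .
$$
The remaining claims follow, because $\|g\|_s^2$ is equivalent to $\|g\|^2+\int_0^1\|\Delta_h^lg\|^2h^{-1-2s}dh$.
\end{proof}

\begin{lemma}\label{inverse}
Let $q_1,q_2\in L^2(I)$ for a bounded interval $I$, and let $b_j=b(\cdot,q_j)$. Then $\|q_1-q_2\|\le C\|b_1-b_2\|$, where $C$ depends only on $|I|$ and on an upper bound for $\|b_1\|+\|b_2\|$.
\end{lemma}

\begin{proof}
We may take $I=(0,\g)$. The functions $b_j$ are uniformly bounded on $\R$, so $|\gr_j|\le1-c$. The function $\frac12\log(1+t^2)$ is Lipschitz, so $\|\log a_1-\log a_2\|\le C\|b_1-b_2\|$. Since $|a_j|\ge1$, this gives $\|\gr_1-\gr_2\|\le C\|b_1-b_2\|$.

We use the Gelfand--Levitan--Marchenko equation, see \cite{FHMP} and \cite[Lemmas 3.1 and 3.15]{KM}:
\begin{equation}\label{glm}
\Gamma(x,y)+\Phi(x+y)+\int_0^\infty\Gamma(x,t)\Phi(x+t+y)\,dt=0,\qquad y>0 .
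\end{equation}
Here $\Phi(x)$ is the off-diagonal Hermitian matrix with $\Phi_{12}(x)=\hat\gr(-x)$, the kernel $\Gamma(x,\cdot)$ is square integrable, and $\Gamma_{12}(\cdot,y)\to-q$ in $L^2$ as $y\to0$. Since $1/a-1\in H^2(\C_+)$, we have $\Phi(x)=0$ for $x>\g$.

The integral operator in \eqref{glm} has norm at most $\sup|\gr|\le1-c$ in $L^2(\R_+)$. For $x\ge0$, the two operators for $q_1,q_2$ differ in norm by at most $C\|\Phi_1-\Phi_2\|_{L^1(0,\g)}\le C\|\gr_1-\gr_2\|$. Hence
$$
\|\Gamma_j(x,\cdot)\|_{L^2(\R_+)}\le C,\qquad \|(\Gamma_1-\Gamma_2)(x,\cdot)\|_{L^2(\R_+)}\le C\|\gr_1-\gr_2\| .
$$
Returning to \eqref{glm}, we get
$$
|(\Gamma_1-\Gamma_2)(x,y)|\le|(\Phi_1-\Phi_2)(x+y)|+C\|\gr_1-\gr_2\|
$$
almost everywhere. It remains to take the $L^2(0,\g)$ norm in $x$ and let $y\to0$.
\end{proof}

\subsection{Entire functions}
We need two classical estimates. The first follows from the formula $\frac2\pi\arg\frac{R+k}{R-k}$ for the harmonic measure of a semicircle. For the second, see \cite[Lecture 11]{L96}.

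\begin{theorem*}[Two constants]
Let $F$ be analytic in a closed half-disc of radius $R$ with center $k_0$. Suppose that $|F|\le A$ there and $|F|\le\delta\le A$ on the diameter. Then $|F(k)|\le\delta(A/\delta)^{2|k-k_0|/R}$.
\end{theorem*}

\begin{theorem*}[Cartan]
Let $F$ be analytic in $|k|\le2eR$, with $|F|\le A$ and $|F(0)|=1$, and let $0<\theta<1$. Then $\log|F(k)|\ge-\log(C_0/\theta)\log A$ in $|k|\le R$, outside a union of discs whose radii sum to at most $\theta R$. The constant $C_0$ is absolute.
\end{theorem*}

We also use the classical factorization with prescribed zeros \cite{A56,W63}.

\begin{lemma}\label{factor}
Let $B\not\equiv0$ be entire of exponential type at most $2\g$, nonnegative and integrable on $\R$. Let $Z$ consist of one zero from each conjugate pair of non-real zeros of $B$, and of the real zeros with half their multiplicities.
\begin{enumerate}[label=\roman*)]
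\item There is $f\in\cF L^2(0,\g)$ with zeros $Z$ and $ff_*=B$. Any other function in $\cF L^2_c$ with these properties is $e^{i(u+vk)}f$ with $u,v\in\R$.
\item If $B$ is even and $Z=-\bar Z$, then $\hat f$ can be taken real-valued.
\end{enumerate}
\end{lemma}

\begin{proof}
Akhiezer's theorem \cite[Section 7.5]{Bo} and the Paley--Wiener theorem give $B=f_0(f_0)_*$ with $f_0\in\cF L^2(0,\g)$. The zeros of $f_0$ satisfy $\sum_{z\ne0}|\Im(1/z)|<\infty$. Multiply $f_0$ by $(1-k/\bar z)/(1-k/z)$ for each zero that must be flipped. The partial products belong to $\cF L^2(0,\g)$, have the same norm and converge locally uniformly. Their limit is $f$. Uniqueness follows from Hadamard's theorem.

In case ii), uniqueness shows that $\overline{\hat f}$ is a unimodular multiple of a translate of $\hat f$. The supports coincide, so the translation is trivial. Hence a unimodular multiple of $\hat f$ is real-valued.
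\end{proof}

\section{Entire functions with close moduli}

First we pass from the resonances to $|b|$.

\begin{lemma}\label{modulus}
Let $q_1,q_2\in\cP$ be $r$-close, with $r$ large. Then
$$
\big||b(k,q_1)|^2-|b(k,q_2)|^2\big|\le Cr^{-1/8},\qquad -r^{1/4}\le k\le r^{1/4}.
$$
\end{lemma}

\begin{proof}
Put $R=\sqrt r$ and $a_j=a(\cdot,q_j)$. Let $(k_n,k_n')$ be those pairs of resonances of $q_1,q_2$ in which at least one member lies in $|k|\le R$. There are at most $CR$ of them, and $\Im k_n'\le-c$. Therefore
$$
W(k)=\prod_n\frac{k-k_n}{k-k'_n}=1+O(R^{-1})
$$
in $\overline{\C_+}$ and on $|k|=2R$. The entire functions $a_1$ and $Wa_2$ have the same zeros in $|k|\le R$, so $a_1=e^hWa_2$ there, with $h$ analytic.

By \eqref{abounds} and the maximum principle, both functions are at most $e^{CR}$ in modulus in this disc. At the origin both are at least $1/2$ in modulus. Jensen's inequality then shows that the mean of $|\Re h|$ over $|k|=R$ is at most $CR$. Hence $|h'|\le C$ for $|k|\le R/2$.

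By \eqref{abounds}, we can choose the branch of $h$ so that $|h|\le CR^{-1/4}$ in the part of the disc where $\Im k\ge\sqrt R$. Then $|h|\le CR$ for $|k|\le R/2$. Apply the two-constants theorem in the lower half of the disc $|k-i\sqrt R|\le R/4$. It gives $|h|\le CR^{-1/4}$ on $[-\sqrt R,\sqrt R]$. The claim follows from \eqref{ab}.
\end{proof}

The next lemma is the main step. We put
$$
K=X^{1-1/m},\qquad\text{so that}\qquad K^m=X^{m-1}.
$$

\begin{lemma}\label{phase}
Let $\hat f_1,\hat f_2\in\cP$ satisfy \eqref{close}, with $X$ large. Let $m=2$, or let $m=3$ and $\hat f_1,\hat f_2\in\cP_{real}$. Then there is a function $g$, obtained from $f_2$ by flipping finitely many zeros and multiplying by $e^{i(u+vk)}$ with $u,v\in\R$, such that
$$
\Big|\arg\frac{g(k)}{f_1(k)}\Big|\le C\frac{(1+|k|)^m}{K^m}
$$
on the set $\Sigma=\{k\in[-K,K]:|f_1(k)|\ge X^{-3}\}$.
\end{lemma}

\begin{proof}
We may assume that $\Sigma$ contains a point $k_0$. Then $|f_j(k_0)|\ge X^{-3}/2$, and $|f_j(k)|\le Ce^{2\g|k|}$ in $\C$. Jensen's formula centered at $k_0$ gives
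\begin{equation}\label{count}
\#\{z:f_j(z)=0,\ |z|\le t\}\le Ct,\qquad t\ge K,\quad j=1,2 .
\end{equation}

\emph{Step 1. Location of the zeros.} Put $B_j=f_j(f_j)_*$ and
$$
\Omega=\{k\in\C:|B_1(k)|<e^{-X/2}\}.
$$
Let $L=\eta X$, where $\eta>0$ is a small constant. The two-constants theorem in both halves of $|k|\le X$ gives
\begin{equation}\label{prop}
|B_1(k)-B_2(k)|\le e^{-X+C|k|}<e^{-X/2},\qquad |k|\le2L .
\end{equation}
For $K\le\rho\le2L$, apply Cartan's theorem to $B_1(k_0+\cdot)/B_1(k_0)$ with $R=3\rho$. Outside the exceptional discs we get $\log|B_1|\ge-C\rho\log(C_0/\theta)$. Choose $\theta=C_0e^{-cX/\rho}$ so that the right side equals $-X/2$. Thus $\Omega\cap\{|k|\le2\rho\}$ is covered by discs whose diameters sum to at most
\begin{equation}\label{d}
d(\rho)=C\rho e^{-cX/\rho}\le\rho/10 .
\end{equation}
The last inequality, and the condition $\theta<1$, hold once $\eta$ is small.

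Consequently there are circles $|k|=\rho_0\in(2K,4K)$ and $|k|=\rho_1\in(L,2L)$ that do not meet $\Omega$. Every component $U$ of $\Omega$ inside the second circle satisfies
\begin{equation}\label{diam}
\operatorname{diam}U\le d(\max(K,|z|))\qquad\text{for all }z\in U .
\end{equation}
By \eqref{prop}, all zeros of $B_1$ and $B_2$ in $|k|\le\rho_1$ lie in these components. By Rouch\'e's theorem, each component contains equally many zeros of $B_1$ and $B_2$.

\emph{Step 2. Choice of the flips.} The set $\Omega$ is symmetric about $\R$. The number of zeros of $f_j$ in $U\cup\bar U$, where the bar means conjugation, is half the number of zeros of $B_j$ there. So it is the same for $j=1,2$. Pair these zeros in any way. In each pair, flip the zero of $f_2$ if necessary, so that both members lie in the same component. Call the resulting function $g_0$. We write $\tilde z$ for the zero of $g_0$ paired with a zero $z$ of $f_1$, $|z|<\rho_1$.

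\emph{Step 3. The phase.} Let $\ell_m(w)=\sum_{j\ge m}w^j/j$. In the following sums $z$ runs over the zeros of $f_1$ and $\z$ over those of $g_0$. For $|k|\le K$, Hadamard's theorem gives
\begin{equation}\label{had}
\frac{g_0(k)}{f_1(k)}=e^{u_0+v_0k-H_2(k)}\prod_{|z|<\rho_0}\frac{k-\tilde z}{k-z},
\end{equation}
where $u_0,v_0\in\C$ and
$$
H_m(k)=\sum_{|\z|>\rho_0}\ell_m(k/\z)-\sum_{|z|>\rho_0}\ell_m(k/z).
$$
Since $|f_1'|\le C$ for $|\Im k|\le1$, every point of $\Sigma$ is at distance at least $cX^{-3}$ from the zeros of $f_1$. By \eqref{count}, \eqref{d} and \eqref{diam}, the product in \eqref{had} equals
$$
1+O\big(K^2X^3e^{-cX/K}\big)=1+O(X^{-2})\qquad\text{on }\Sigma .
$$

For $\rho_0<|z|<\rho_1$, the segment from $z$ to $\tilde z$ lies in $|\z|\ge0.9|z|$, where $|k/\z|\le5/9$. Hence
$$
|\ell_m(k/\tilde z)-\ell_m(k/z)|\le C|k|^m\frac{|\tilde z-z|}{|z|^{m+1}}\le C|k|^m|z|^{-m}e^{-cX/|z|}\le C|k|^mX^{-m}.
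$$
There are at most $CX$ such zeros. The zeros outside $|k|=\rho_1$ contribute at most $C|k|^mX^{1-m}$, by \eqref{count}. Therefore
\begin{equation}\label{Hm}
|H_m(k)|\le C|k|^mX^{1-m}=C|k|^mK^{-m}.
\end{equation}
For $m=2$ the lemma follows, with $g=e^{-i\Im u_0-ik\Im v_0}g_0$.

\emph{Step 4. The real case.} We have $H_2=H_3+\sigma k^2/2$, where
$$
\sigma=\sum_{|\z|>\rho_0}\z^{-2}-\sum_{|z|>\rho_0}z^{-2}.
$$
In view of \eqref{Hm}, it suffices to make the choices in Step 2 so that $|\Im\sigma|\le CX^{-2}$.

The reflection $\iota(z)=-\bar z$ preserves $\Omega$ and the zero sets of $f_1$ and $f_2$, and it reverses the sign of $\Im z^{-2}$. So the zeros of $f_1$, and the zeros of $g_0$ outside $|k|=\rho_1$, contribute nothing to $\Im\sigma$. In the components that do not meet $i\R$, we make the choices symmetrically with respect to $\iota$. These components then contribute nothing either.

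Each remaining component is invariant under $\iota$. The zeros of $f_2$ in these components either lie on $i\R$ and contribute nothing, or form pairs $\{\z,\iota\z\}$. After flipping, such a pair is either still symmetric, or has the form $\{\z,-\z\}$. In the second case its contribution is $2\Im\z^{-2}$, and by \eqref{diam}
$$
|\Im\z^{-2}|\le\frac{2|\Re\z|}{|\z|^3}\le\frac{2d(|\z|)}{|\z|^3}\le CX^{-2}.
$$
Applying $\iota$ to both members gives $\{-\bar\z,\bar\z\}$. This is another flip of the same pair. It keeps each member in its component and reverses the sign of the contribution. Choose these signs one after another, each opposite to the sign of the sum obtained so far. The total is then at most the largest term in modulus, which gives $|\Im\sigma|\le CX^{-2}$.
\end{proof}

For the lower bounds we need a way to produce zeros.

\begin{lemma}\label{zeros}
Let $G_X$ be analytic and zero-free in a disc $D$ with center $\z_0$. Suppose that $X^{-1}\log|G_X|$ converges uniformly, as $X\to\infty$, to a nonconstant function that vanishes at $\z_0$. Then for large $X$ the equation $G_X=-1$ has at least $cX$ distinct solutions in $D$, where $c>0$ depends only on $D$ and the limit.
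\end{lemma}

\begin{proof}
Write $\log G_X=X(h_X+it_X)$ with $t_X\in\R$ and $\Im h_X(\z_0)=0$. Then $h_X$ converges locally uniformly to a nonconstant analytic function vanishing at $\z_0$. By Rouch\'e's theorem, $h_X(D)$ contains a fixed disc about $0$ for large $X$. This disc contains at least $cX$ points $w$ with $X(w+it_X)\in\pi i(2\Z+1)$.
\end{proof}

\section{Proof of the main theorems}

\begin{proof}[\bf Proof of the estimates in Theorem \ref{t3}]
For bounded $X$, take $g=f_2$. Let $X$ be large. Replacing $s$ by $\min(s,m)$, we may assume that $s\le m$, so that $X^{-\alpha_m}=K^{-s}\ge X^{-2}$. Let $g$ be given by Lemma \ref{phase}; then $|g|=|f_2|$ on $\R$.

On $\R\setminus[-K,K]$ the norms of $f_1$ and $g$ are at most $MK^{-s}$. On $[-K,K]\setminus\Sigma$ they are at most $CK^{1/2}X^{-3}\le CK^{-s}$. On $\Sigma$ we have
$$
|f_1-g|\le\big||f_1|-|f_2|\big|+|f_1|\,|\arg(g/f_1)|\le e^{-X/2}+CK^{-s}(1+|k|)^s|f_1| .
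$$
Thus $\|f_1-g\|\le CK^{-s}$.

The function $\hat g$ is supported in a translate of $[0,\g]$. If this translate meets $[0,\g]$, it lies in $[-\g,2\g]$. Otherwise $g\perp f_1$, so $\|f_1-f_2\|\le\sqrt2\|f_1-g\|$, and we use $f_2$ in place of $g$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t1} and of the estimates in Corollary \ref{c1}]
We may assume that $r$ is large. By Lemmas \ref{direct} and \ref{modulus}, the functions $b_j=b(\cdot,q_j)$ satisfy the hypotheses of Theorem \ref{t3} with $X=\frac19\log r$ and a larger $M$. This is also true under the hypothesis of the corollary, since $|b|^2=|\gr|^2/(1-|\gr|^2)$ and $|\gr|\le1-c$.

Let $g$ be given by Theorem \ref{t3}, and let $p\in L^2(-\g,2\g)$ be the potential with $b(\cdot,p)=g$. Then $p\in\Iso(q_2)$ by \eqref{iso}, and $\|q_1-p\|\le C\|b_1-g\|$ by Lemma \ref{inverse}.
\end{proof}

The lower bounds use the quantity
$$
J_K(f)=\frac{f(0)f(2K)}{f(K)^2}.
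$$
It does not change when $f$ is multiplied by $e^{u+vk}$. In our examples the coefficient $b$ of one potential has only real zeros, so $J_K$ is real on its whole isoresonance set.

\begin{proof}[\bf Proof of Theorem \ref{t2} and of optimality in Theorem \ref{t3} and Corollary \ref{c1}]
The substitution $q(x)\mapsto\lambda q(\lambda x)$ replaces $b(k)$ by $b(k/\lambda)$. So it suffices to treat one value of $\g$ and arbitrary $M$. Put
$$
n=\lfloor s\rfloor+2,\qquad X=\lceil A\log r\rceil,\qquad \ve=(3/4)^X,
$$
where the constant $A$ is chosen so that $\ve\le r^{-13n}$. In this proof $K$ is a positive multiple of $\pi$ with $K^m\le c_0X^{m-1}$, where $c_0$ is a small constant. If $s\le m$ we take the largest such $K$, and if $s>m$ we take $K=\pi$.

\emph{Step 1. The potential $q_2$.} By the Fej\'er--Riesz theorem, there is a real quadratic polynomial $\vp$ without zeros in the closed unit disc such that $\vp(1)=1$ and
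$$
|\vp(e^{i\z})|^2=1-\tfrac12\sin^4(\z/2),\qquad\z\in\R .
$$
Then $\frac12\le|\vp|^2\le1$ in the unit disc. Choose $\tau\ge2$ with $\tau-\vp'(1)\in\Z$, and put
$$
E(\z)=e^{-i\tau\z}\vp(e^{i\z}),\qquad F(k)=\tfrac12\big(E(k/X)^X+E_*(k/X)^X\big).
$$
The function $F$ is even and has exponential type $\tau$. On $\R$ it is real and $|F|\le1$. Since $w^2\vp(1/w)/\vp(w)$ is a Blaschke product, $|E_*/E|\le e^{-2\Im\z}$ in $\C_+$. Thus
\begin{equation}\label{F}
\Big|\frac{2F(k)}{E(k/X)^X}-1\Big|\le e^{-2\Im k},\qquad k\in\C_+ ,
\end{equation}
and all zeros of $F$ are real. Also $\log E(\z)=i(\vp'(1)-\tau)\z+O(\z^3)$ near $0$. Hence $E(jK/X)^X=\pm\exp O(K^3X^{-2})$, and $|F(jK)|\ge1/2$ for $j=0,1,2$ when $c_0$ is small.

Next, let
$$
\beta(k)=\Big(\frac{4K^4\sin k}{k(k^2-K^2)(k^2-4K^2)}\Big)^n=\Big(\sum_{j=-2}^2\frac{\nu_j\sin k}{k-jK}\Big)^n,
$$
where $\nu_0=1$, $\nu_{\pm1}=-2/3$, $\nu_{\pm2}=1/6$. This is an even entire function of type $n$ with only real zeros. On $\R$ it is real, and
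$$
|\beta(k)|\le C\sum_{j=-2}^2(1+|k-jK|)^{-n},\qquad|\beta(jK)|=|\nu_j|^n .
$$
We take $\g=n+\tau$ and define
$$
b_2(k)=\mu K^{-s}e^{i\g k}\beta(k)F(k),\qquad B_2=b_2(b_2)_* ,
$$
with a small constant $\mu>0$. The function $\hat b_2\in L^2(0,\g)$ is real-valued, and
\begin{equation}\label{size}
\|\hat b_2\|_s\le C\mu,\qquad\|b_2\|\le C\mu K^{-s},\qquad|b_2(jK)|\ge c\mu K^{-s}\quad(j=0,1,2).
\end{equation}
Let $q_2$ be the potential with coefficient $b_2$. Lemma \ref{inverse} gives $\|q_2\|\le C\mu$. By Lemma \ref{direct}, $q_2\in\cP_{real}$ if $\mu$ is small.

\emph{Step 2. Shifting the resonances.} Put
$$
U(\z)=\log|\vp(e^{i\z})|^2+2\g\Im\z .
$$
Then $-\log2\le U(\z)-2\g\Im\z\le0$ in $\overline{\C_+}$, and $U(\pi)=-\log2$. Choose $\varkappa\in2\pi X\Z$ with $|\varkappa-4r|\le2\pi X$. By \eqref{F} and the formula for $\beta$,
\begin{equation}\label{limit}
\frac{\log|B_2(X\z)|}X\to U(\z),\qquad\frac{\log|B_2(\varkappa+X\z)|}X\to U(\z)-\frac{10n}A
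\end{equation}
locally uniformly in $\C_+$ as $r\to\infty$.

The second limit has a zero in $\C_+$. By Lemma \ref{zeros}, the function $1+B_2$ has at least $n$ distinct zeros within distance $CX$ of $4r$, with imaginary parts at least $1$. By \eqref{ab}, their conjugates $k_1,\dots,k_n$ are resonances of $q_2$. So are the points $k_{n+j}=-\bar k_j$. Put
$$
P(k)=\prod_{j=1}^{2n}\Big(1-\frac k{k_j}\Big)\Big(1-\frac k{\bar k_j}\Big),\qquad B_1=B_2+\ve\,\frac{1+B_2}P .
$$
The function $B_1$ is even and entire, of type at most $2\g$. On $\R$ we have $P\ge cr^{-8n}(1+|k|)^{4n}$, so
\begin{equation}\label{diff}
0<B_1(k)-B_2(k)\le r^{-2}(1+|k|)^{-4n},\qquad k\in\R .
\end{equation}

From each conjugate pair of zeros of $B_1$ choose the one with $\Im z^{-m}>0$. If $\Im z^{-m}=0$, choose the one in $\C_-$. Let $b_1$ be the factor of $B_1$ given by Lemma \ref{factor}. For $m=3$ the choice is invariant under $z\mapsto-\bar z$, and we take $\hat b_1$ real-valued. By \eqref{diff}, the estimates \eqref{size} also hold for $b_1$. We now fix $\mu$ so small that both $q_2$ and the potential $q_1$ with coefficient $b_1$ belong to $\cP$.

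We have $1+B_1=(1+B_2)(P+\ve)/P$. Hence the resonances of $q_1$ are those of $q_2$, with $k_1,\dots,k_{2n}$ replaced by the zeros of $P+\ve$ in $\C_-$. Outside the discs of radius $r^{-2}$ about the zeros of $P$ we have $|P|\ge cr^{-12n}>\ve$. Rouch\'e's theorem, applied to the components of the union of these discs, shows that the shifts are at most $Cr^{-2}$. This proves i).

\emph{Step 3. The zeros of $b_1$.} By \eqref{size} for $b_1$ and Jensen's formula, $b_1$ has at most $Ct$ zeros in $|k|\le t$ for $t\ge1$. Since $|b_1'|\le CK^{-s}$ for $|\Im k|\le1$, the zeros are at distance at least $c$ from $0,K,2K$.

For $|k|\le5X$ we have $P=1+o(1)$, and the equation $B_1=0$ is equivalent to
\begin{equation}\label{eq}
\ve^{-1}(P+\ve)B_2=-1 .
\end{equation}
Choose $\eta\in(0,1)$ such that $|\vp(e^{i\z})|^2\ge0.9$ for $|\z|\le\eta$. If $|k|\le\eta X$ and $|\Im k|\ge X^{-10}$, then \eqref{F} and the inequality $|\sin k|\ge|\Im k|$ give $|B_2(k)|\ge X^{-C}(0.9)^X>2\ve$. Therefore
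\begin{equation}\label{inner}
|\Im z|\le X^{-10}\qquad\text{for all zeros of $b_1$ with }|z|\le\eta X .
\end{equation}

The function $U-\log\frac34$ is negative at $\pi$ and positive at $\pi+i$. So it vanishes at some $\z_0=\pi+iy_0$ with $0<y_0<1$. Since $0<\arg\z_0<\pi/6$, we have $|\Im\z^{-m}|\ge c$ in a small disc about $\z_0$. By \eqref{limit} and Lemma \ref{zeros}, equation \eqref{eq} has at least $cX$ solutions $X\z$ with $\z$ in this disc. For each of them, either it or its conjugate is a zero of $b_1$. All zeros of $b_1$ satisfy $\Im z^{-m}\ge0$, so
\begin{equation}\label{outer}
cX^{1-m}\le\sum_{|z|>\eta X}\Im z^{-m}\le CX^{1-m}.
\end{equation}
The constants here do not depend on $c_0$.

\emph{Step 4. The distance.} Hadamard's theorem gives
$$
J_K(b_1)=\prod_z\frac{z(z-2K)}{(z-K)^2}.
$$
By \eqref{inner}, the zeros with $|z|\le\eta X$ contribute $O(X^{-9})$ to the argument modulo $\pi$. The other zeros contribute
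$$
-\sum_{j\ge2}\frac{(2^j-2)K^j}j\sum_{|z|>\eta X}\Im z^{-j}.
$$
If $m=3$, the term $j=2$ vanishes by symmetry. The terms with $j>m$ sum to $O(K^{m+1}X^{-m})$. Hence, by \eqref{outer}, if $c_0$ is small and $r$ is large, then
\begin{equation}\label{argJ}
\dist(\arg J_K(b_1),\pi\Z)\ge cK^mX^{1-m}.
\end{equation}

Let $g\in\cF L^2_c$ and $|g|=|b_2|$ on $\R$. All zeros of $B_2$ are real, so $g=e^{i(u+vk)}b_2$ by Lemma \ref{factor}, and $J_K(g)$ is real. By \eqref{argJ} and \eqref{size},
$$
\max_{j=0,1,2}|b_1(jK)-g(jK)|\ge cK^{m-s}X^{1-m}\ge cX^{-\alpha_m}.
$$
If $\supp\hat g\subset[-\g,2\g]$, the left side is at most $C\|b_1-g\|$. Otherwise $g\perp b_1$, and $\|b_1-g\|\ge\|b_1\|\ge cK^{-s}$. In both cases
\begin{equation}\label{low}
\|b_1-g\|\ge cX^{-\alpha_m}\ge c(\log r)^{-\alpha_m}.
\end{equation}
Together with \eqref{diff}, this proves optimality in Theorem \ref{t3}.

Every $p\in\Iso(q_2)$ is thus a unimodular multiple of a translate of $q_2$. Lemma \ref{direct} gives $\|b_1-b(\cdot,p)\|\le C\|q_1-p\|$: we apply it on $[-\g,2\g]$ if $\supp p$ meets $[0,\g]$, and to $q_1$ and $p$ separately otherwise. Now \eqref{low} proves ii). By \eqref{diff}, the moduli of the two reflection coefficients differ by at most $1/r$ on $\R$. So the same pair proves optimality in Corollary \ref{c1}.
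\end{proof}

\section{Real-valued potentials}

In this section we prove Theorem \ref{t4}. We keep $n=\lfloor s\rfloor+2$ and write $\sinc k=(\sin k)/k$. The following lemma adds resonances outside a large disc.

\begin{lemma}\label{add}
Let $q_o\in L^2(0,\g/2)$ be real-valued, with coefficient $b_o$, and let $\|\hat b_o\|_s$ be sufficiently small. For large $r$ put
$$
B_o=b_o(b_o)_*,\qquad B=B_o+\ve(1+B_o)\sinc^{2n}(k/r),\qquad\ve=r^{-2s-2}.
$$
Then $q_o\in\cP_{real}$, and there is $q\in\cP_{real}$ whose coefficient $b$ satisfies $bb_*=B$ and has no zeros in $\C_+$. The potentials $q$ and $q_o$ have the same resonances in $|k|\le r$.
\end{lemma}

\begin{proof}
The function $B$ is even, nonnegative on $\R$, and of type at most $\g+2n/r\le2\g$. Moreover $\int_\R(1+k^2)^s(B-B_o)\,dk\le C/r$. Apply Lemma \ref{factor} with all zeros in $\overline{\C_-}$, and then Lemmas \ref{inverse} and \ref{direct}. The last claim holds because
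$$
1+B=(1+B_o)\big(1+\ve\sinc^{2n}(k/r)\big),
$$
and the second factor has no zeros in $|k|\le r$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t4}]
i) In this part the constants may depend on $\delta$. Put $\sigma=1+\delta/3$, choose $j_0$ with $\sum_{j\ge j_0}j^{-\sigma}\le\g/2$, and let
$$
b_o(k)=\mu e^{i\g k/2}\prod_{j\ge j_0}\sinc(k/j^\sigma)
$$
with $\mu>0$ small. All zeros of $b_o$ are real and lie outside $[-3,3]$. The factors with $j^\sigma\le|k|/2$ are at most $1/2$ in modulus, so
\begin{equation}\label{decay}
|b_o(k)|\le Ce^{-c|k|^{1/\sigma}},\qquad k\in\R .
\end{equation}
Let $q_o\in L^2(0,\g/2)$ be the corresponding real-valued potential. It is smooth, since Schwartz coefficients $b$ correspond to Schwartz potentials \cite[Part I, Chapter II]{FT}. Let $q$ and $b$ be given by Lemma \ref{add}, and put $w=\log(B/B_o)\ge0$.

Neither $b$ nor $b_o$ vanishes in $\C_+$. Their Poisson representations give, for some $u,v\in\R$,
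$$
\log\frac{b(k)}{b_o(k)}=i(u+vk)+\frac1{2\pi i}\int_\R\Big(\frac1{t-k}-\frac t{1+t^2}\Big)w(t)\,dt,\qquad k\in\C_+ .
$$
The function $w$ is even and is $O(\ve)$ in $C^1[-3,3]$. Taking boundary values at $0,1,2$, we find $\arg\big(J_1(b)/J_1(b_o)\big)=-\Theta$ modulo $2\pi$, where
$$
\Theta=\frac1\pi\,\mathrm{p.v.}\!\int_\R\frac{w(t)\,dt}{t(t-1)(t-2)}=\frac3\pi\int_{|t|>3}\frac{w(t)\,dt}{(t^2-1)(t^2-4)}+O(\ve).
$$
We have $w\le\log(1+2\ve/B_o)$, and $(1+t^2)^{-1}\log B_o$ is integrable. So $\Theta\to0$ by dominated convergence. On the other hand, let $T=(C_1\log r)^\sigma$ with $C_1$ large. By \eqref{decay}, $w\ge\log r$ on $[T,2T]$. Hence
$$
\Theta\ge cT^{-3}\log r-C\ve\ge c(\log r)^{-2-\delta}.
$$
For $p\in\Iso(q_o)$ we have $b(\cdot,p)=e^{i(u+vk)}b_o$ with some $u,v\in\R$, so $J_1(b(\cdot,p))=J_1(b_o)$. As in Step 4 of the proof of Theorem \ref{t2}, it follows that $\|q-p\|\ge c\Theta$.

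ii) Put $N=n+2$, and let $q_o\in L^2(0,\g/2)$ be the real-valued potential with
$$
b_o(k)=\mu e^{i\g k/2}(k^2+1)\sinc^N\Big(\frac{\g k}{2N}\Big),
$$
where $\mu>0$ is small. Let $q$ and $B$ be given by Lemma \ref{add}. On the imaginary axis we have $B_o\ge0$ and $\sinc(k/r)\ge1$, and hence $B>0$.

Let $p\in\Iso(q)$ be real-valued. The zeros of $b(\cdot,p)$ are symmetric about $i\R$, and none of them lies on $i\R$. So their number in the disc $|k-i|<1/2$ is even. But $b_o$ has exactly one zero in this disc and none on its boundary. By Rouch\'e's theorem,
$$
\max_{|k-i|=1/2}|b(k,p)-b_o(k)|\ge\min_{|k-i|=1/2}|b_o(k)|>0 .
$$
If $\|p-q_o\|<\|q_o\|$, then the supports of $p$ and $q_o$ meet, so $\supp p\subset[-\g,2\g]$. By Lemma \ref{direct}, the left side is then at most $C\|p-q_o\|$. In either case $\|p-q_o\|\ge c$, with $c$ independent of $r$ and $p$.
\end{proof}

\end{document}
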